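# Local inversion-free estimation of Gaussian processes on arbitrary designs: sharp thresholds and efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local inversion-free (LIF) method of Keshavarz, Nguyen and Scott estimates the microergodic parameter of a Matérn process without inverting its covariance matrix. They proved an error bound of order $\sqrt{\log n/n}$ for quasi-uniform sites in dimension $d\le3$ and preconditioners of order $m\ge\nu+d/2$. We remove all conditions on the sites and determine the exact range of $m$. With standardized nearest-neighbour filters, the estimator has mean squared error $O(1/n)$ and is asymptotically normal, for every design and every binning scheme, whenever $m>\nu+3d/8$. For bins of bounded size, $m>\nu+d/4$ suffices. Both thresholds are sharp, and between them we find the exact worst-case effect of the bin size. We then construct a local preconditioner with which the LIF estimator asymptotically attains the Cramér–Rao bound on every sequence of designs. A bias-corrected variant is $\sqrt n$-consistent on every design in every dimension.

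**Keywords:** Matérn covariance, fixed-domain asymptotics, inversion-free estimation, irregular designs, asymptotic efficiency.

## 1. Introduction

Prediction with a Gaussian process requires an estimate of its covariance. Consider a Matérn process with variance $\phi$, range $\rho$ and known smoothness $\nu$, observed on a bounded domain of dimension $d\le3$. Only the microergodic parameter $\theta=\phi\rho^{-2\nu}$ can be estimated consistently [19]. Its maximum likelihood estimator satisfies $\sqrt n(\hat\theta/\theta-1)\to N(0,2)$, with no regularity required of the sites [11, 18], but costs $O(n^3)$ operations.

The theory of fast alternatives has relied on structured designs. For Vecchia's approximation, the conditions of [20] are verified in dimension one. Kang et al. [10] prove efficiency with polylogarithmically many neighbours. They assume quasi-uniform sites, a reciprocal polynomial spectral density and boundary conditioning, and leave the ordinary Matérn process as a conjecture. Quadratic variations were analysed on lattices by Anderes [1], and on stratified, random and deformed lattice designs by Loh, Sun and Wen [14]. On regular grids, Castruccio [7] obtains $\sqrt n$-consistent spectral estimators in every dimension, and Simas and Wallin [15] prove local asymptotic normality. The last three papers also allow unknown $\nu$, which we do not.

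Keshavarz, Nguyen and Scott [12] introduced the LIF estimator, building on [2]. It filters the data to remove polynomials of degree less than $m$, divides the filtered values into bins, and matches covariances within bins. Their main theorem assumes $d\le3$, $m\ge\nu+d/2$, and that the $i$th neighbour of every site lies at distance of order $(i/n)^{1/d}$. It bounds the relative error by $C\sqrt{\log n/n}$ with probability $1-1/n$, uniformly in the working range. They also prove asymptotic normality, with a variance that depends on the design. Their design condition excludes clusters, tracks, and even independent uniform sites.

We improve this theorem in four ways.

1. **Any design.** Once each filter is scaled by its standard deviation, no condition on the sites is needed. The mean squared error is $O(1/n)$, with no logarithm (Theorems 4.1 and 4.2).
2. **The exact range of $m$.** The $\sqrt n$ rate holds for all binning schemes if and only if $m>\nu+3d/8$, and for all bounded bins if and only if $m>\nu+d/4$. Between the thresholds, larger bins can make the estimator worse (Theorem 4.3).
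3. **The optimal constant.** With filters built on blocks of about $k$ sites, where $k\to\infty$ arbitrarily slowly, the limiting variance is $2$ on every design (Theorem 4.4). To our knowledge, no estimator of near-linear cost was known to have this property.
4. **Any dimension.** A bias correction preserves the $\sqrt n$ rate for all $d$ (Theorem 4.5).

Several ingredients are borrowed. The threshold $\nu+1/4$ for quadratic variations on a one-dimensional grid is classical [4, 9]. Monotonicity in the range parameter is used as in [11, 12]. Our scale decomposition is Calderón's formula, used in the manner of almost-diagonal wavelet estimates [8]. We also use Stone's cone argument [17] and the region-growing idea of [3]. Independent-block likelihoods are studied in [6], and combining increments to separate the terms of the covariance expansion goes back to [1].

**Plan of the paper.** Section 2 describes the model and the preconditioners, and Section 3 the estimator and the block construction. Section 4 states the results, and Section 5 discusses their limits. Section 6 contains the proofs, which rest on the matrix estimates of Appendix A and the auxiliary facts of Appendix B.

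**Notation.** We write $\|A\|$, $\|A\|_F$ and $\|A\|_1$ for the operator, Frobenius and nuclear norms, and $\langle A,A'\rangle=\operatorname{tr}(A^\top A')$. The eigenvalues of a positive semi-definite matrix are $\mu_1(A)\ge\mu_2(A)\ge\cdots$, and $\preceq$ is the Loewner order. The open ball is $\mathbb B(z,\tau)$. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,\nu,m$ and on the quantities $\alpha_*,\Lambda,\kappa$ introduced below. In Section 6.1 and Appendix A the dependence on $\kappa$ is displayed.

## 2. Preconditioning on arbitrary designs

### 2.1. The model

Let $\mathcal D_n\subset[0,1)^d$ be any set of $n$ distinct sites. Other bounded domains reduce to this one by scaling. Put $s=\nu+d/2$ and $\alpha=1/\rho$. The centred Gaussian process $G$ has covariance

$$\operatorname{cov}(G(x),G(y))=\theta_0\,c_0\int e^{\mathrm i\omega\cdot(x-y)}(\alpha_0^2+|\omega|^2)^{-s}\,d\omega,\qquad c_0=\frac{\Gamma(s)}{\pi^{d/2}\Gamma(\nu)}.$$

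We fix $\alpha_*$ and assume $0<\alpha_0\le\alpha_*$. Working values of $\alpha$ range over $[0,\alpha_*]$.

### 2.2. Filters and patches

Fix an integer $m>\nu$. Put $\gamma=m-\nu$, and let $q=\binom{m+d-1}{d}$ be the dimension of the space of polynomials of degree less than $m$.

**Definition 2.1.** A *filter* is a functional $\lambda(f)=\sum_x c_xf(x)$, supported on the sites, that annihilates these polynomials. With $\hat\lambda(\omega)=\sum_xc_xe^{\mathrm i\omega\cdot x}$, set

$$\langle\lambda,\lambda'\rangle_\alpha=c_0\int\hat\lambda(\omega)\overline{\hat\lambda'(\omega)}\,(\alpha^2+|\omega|^2)^{-s}\,d\omega,\qquad \|\lambda\|=\|\lambda\|_0. \tag{2.1}$$

The integral converges at $\alpha=0$ because $m>\nu$. There it equals a known multiple of $\sum c_xc'_y|x-y|^{2\nu}$, with an extra factor $\log|x-y|$ when $\nu$ is an integer [16]. Thus $\|\lambda\|$ involves no unknown parameter. Any $q+1$ sites support a nonzero filter.

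**Assumption 2.1.** The filters are divided into $p$ groups. Those in group $i$ are supported on a *patch* $U_i\subset\mathcal D_n$, which is assigned a size $r_i$ with $\operatorname{diam}U_i\le r_i\le3\sqrt d$. For some $\Lambda,\kappa\ge1$:

(a) every filter has $\|\lambda\|^2\ge1/\Lambda$, and the Gram matrix of each group at $\alpha=0$ has norm at most $\Lambda$;

(b) for all $z\in\mathbb R^d$ and $\tau>0$,
$$\#\{i:\ r_i\ge\tau,\ \operatorname{dist}(z,U_i)<\tau\}\le\kappa.$$

This restricts the filters only. The next result shows that it can be met on any design.

**Proposition 2.1.** *Assumption 2.1 holds in each of the following cases, with one filter per site.*

*(i) The sites and filters are those of [12]. In particular, with $N=\lfloor n^{1/d}\rfloor$, the sites are $c/N$-separated, and the filter at $x$ is $N^\nu$ times a unit coefficient vector supported within distance $C/N$ of $x$.*

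*(ii) The sites are arbitrary and $q\le k<n$. The filter at $x$ is any filter with $\|\lambda\|=1$ supported on $x$ and its $k$ nearest neighbours, with ties broken arbitrarily. Here $\Lambda=1$ and $\kappa\le C_dk$.*

## 3. The LIF algorithm

### 3.1. The estimator

Given filters $\lambda_1,\dots,\lambda_n$, let $Y=(\lambda_u(G))_u$ and $L(\alpha)=(\langle\lambda_u,\lambda_v\rangle_\alpha)_{u,v}$, so that $Y\sim N(0,\theta_0L(\alpha_0))$. Let $\mathcal B$ be a partition of the filters into bins, the largest of which has size $B$. For a matrix $A$, let $A^{\mathcal B}$ be obtained by setting to zero the entries that link different bins. We abbreviate $L=L(0)$.

Maximizing the LIF objective $\theta\,Y^\top L^{\mathcal B}(\alpha)Y-\frac{\theta^2}{2}\|L^{\mathcal B}(\alpha)\|_F^2$ over $\theta$ gives

$$\hat\theta(\alpha)=\frac{Y^\top L^{\mathcal B}(\alpha)Y}{\|L^{\mathcal B}(\alpha)\|_F^2}.$$

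In case (i) of Proposition 2.1, $\hat\theta(1/\rho)$ is the quantity $\hat\phi_{n,\mathcal B}(\rho)\rho^{-2\nu}$ of [12]. We study

$$\mathcal E_n=\sup_{0\le\alpha\le\alpha_*}\big|\hat\theta(\alpha)/\theta_0-1\big|,$$

which controls every data-dependent choice of $\alpha$, including every stationary point of the objective.

### 3.2. A carved preconditioner

Fix an integer $k>q$ and put $R=\lceil k^{1/d}\rceil$. Let $\delta_n$ be the smallest distance between two sites. Initially all sites are *active*. Let $h$ increase through the powers of two, from the largest $h$ with $h\sqrt d<\delta_n$ up to $h=1$. At each $h$, repeat the following while some half-open dyadic cube $Q$ of side $h$ contains at least $k$ active sites.

1. For $j=0,\dots,R$, let $Q_j$ be the closed cube concentric with $Q$ of side $h(1+2j/R)$.
2. Choose $j\ge1$ so that the shell $Q_j\setminus Q_{j-1}$ contains the fewest active sites.
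3. Make the active sites of $Q_{j-1}$ a new patch, with size $r=3\sqrt d\,h$. Deactivate all sites of $Q_j$.

On each patch take a basis of the space of filters that is orthonormal for $\langle\cdot,\cdot\rangle_0$. We call the resulting $n'$ filters the *carved preconditioner*. With singleton bins and $\alpha=0$, the LIF estimator is simply $|Y|^2/n'$. This is a restricted likelihood estimator that treats the patches as independent.

**Remark 3.1.** Patches have between $k$ and $7^dk$ sites (Lemma A.4). Each patch costs $O(k^3)$ operations, and each scale requires one sort. The total cost is $O(nk^2+n\log n\,\log(2/\delta_n))$. This is $O(n\log^2n)$ if $k\asymp\log n$ and $\delta_n$ is at least a negative power of $n$.

## 4. Fixed-domain asymptotic theory

Define

$$a=\max\Big\{1-\frac{2\gamma}{d},\ \frac18\Big\},\qquad g(B)=\begin{cases}1,&\gamma>3d/8,\\ \log(2B),&\gamma=3d/8,\\ B^{3-8\gamma/d},&d/4<\gamma<3d/8.\end{cases}$$

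The conditions $\gamma>d/4$ and $\gamma>3d/8$ mean $a<1/2$ and $a<1/4$ respectively.

**Theorem 4.1.** *Let $n$ filters satisfy Assumption 2.1, with $d\le3$ and $m>\nu+d/4$. For every binning scheme and every $t\ge1$,*

$$\mathbb E\,\mathcal E_n^2\le C\,\frac{g(B)}n,\qquad \mathbb P\left(\mathcal E_n>C\sqrt{\frac{t\,g(B)}n}+C\,\frac{t\,(nB)^a}{n}\right)\le2e^{-t}.$$

*If $d\ge4$ and $m>\nu+3d/8$, the same bounds hold with $Cn^{-4/d}$ added to the first and $Cn^{-2/d}$ added to the threshold in the second.*

**Corollary 4.1.** *Let $d\le4$ and $m>\nu+3d/8$, and use the filters of Proposition 2.1. For every binning scheme,*

$$\mathbb P\big(\mathcal E_n>C\sqrt{t/n}\big)\le2e^{-t},\qquad 1\le t\le n^{1-4a}.$$

Taking $t=\log(2n)$ in case (i) recovers the main theorem of [12]. Case (ii) holds on every design.

For the limit law we consider two regimes:

- **(I)** $m>\nu+3d/8$, with arbitrary bins;
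- **(II)** $m>\nu+d/4$, with $B$ bounded by a constant, on which the other constants may depend.

**Theorem 4.2.** *Let $d\le3$, and suppose Assumption 2.1 and either (I) or (II). Put*
$$\sigma_n^2=2n\operatorname{tr}\{(LL^{\mathcal B})^2\}\big/\|L^{\mathcal B}\|_F^4 .$$
*Then $2\le\sigma_n^2\le C$. For every random $\hat\alpha\in[0,\alpha_*]$, the Kolmogorov distance between the law of $\sqrt n(\hat\theta(\hat\alpha)/\theta_0-1)/\sigma_n$ and $N(0,1)$ is at most $Cn^{-c}$.*

Since $\sigma_n$ involves no unknown parameter, this gives asymptotic confidence intervals.

The thresholds cannot be improved, even on a lattice. Let $h=1/(N+m)$ and take the sites $h\{0,\dots,N+m-1\}^d$. At each of the $n=N^d$ points of $h\{0,\dots,N-1\}^d$, use $h^{-\nu}$ times the $m$th forward difference in the first coordinate. For $M$ dividing $N$, use cubic bins of $B=M^d$ points.

**Theorem 4.3.** *In this example let $d\le3$. With probability at least $c$,*
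$$\inf_{0\le\alpha\le\alpha_*}\hat\theta(\alpha)/\theta_0-1\ge c\,\varepsilon_n,$$
*where:*

*(a) $\varepsilon_n=\sqrt{g(B)/n}$ if $\gamma>d/4$;*

*(b) for $B=1$, $\varepsilon_n=\sqrt{\log n/n}$ if $\gamma=d/4$, and $\varepsilon_n=n^{-2\gamma/d}$ if $0<\gamma<d/4$;*

*(c) for $B=n$, $\varepsilon_n=1/\log(2n)$ if $\gamma=d/4$, and $\varepsilon_n=1$ if $0<\gamma<d/4$.*

*In any dimension, $B=1$ gives $\mathcal E_n\ge cn^{-2/d}$ almost surely.*

Thus the mean squared error bound of Theorem 4.1 is attained for every cubic bin size. The single-bin estimator loses the $\sqrt n$ rate at $m=\nu+3d/8$ and is inconsistent for $m<\nu+d/4$, however the range is estimated. Corollary 4.1 fails for $d\ge5$.

We turn to the optimal constant. Let $X$ be the vector of all $n$ observations, with covariance $\theta_0K$. If $\alpha_0$ is known, the maximum likelihood estimator is $\hat\theta_{\rm or}=X^\top K^{-1}X/n$. It is distributed as $\theta_0\chi_n^2/n$ and attains the Cramér–Rao bound $2\theta_0^2/n$.

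**Theorem 4.4.** *Let $d\le3$, let the $n$ sites be arbitrary, and use the carved preconditioner with $k_0\le k\le\sqrt n$. Suppose that $m>\nu+3d/8$ and the bins are arbitrary, or that $m>\nu+d/4$ and the bins are singletons. Then*

$$n\,\mathbb E\sup_{0\le\alpha\le\alpha_*}\Big(\frac{\hat\theta(\alpha)-\hat\theta_{\rm or}}{\theta_0}\Big)^2\le C\big(k^{-1/d}\log^4k+n^{-c}\big).$$

*The constants $k_0,c,C$ depend only on $d,\nu,m,\alpha_*$. In particular, if $k\to\infty$, then for every sequence of designs and every random $\hat\alpha\in[0,\alpha_*]$,*

$$\sqrt n\big(\hat\theta(\hat\alpha)/\theta_0-1\big)\xrightarrow{d}N(0,2),\qquad n\,\mathbb E\big(\hat\theta(\hat\alpha)/\theta_0-1\big)^2\to2 .$$

Finally, the bias of order $n^{-2/d}$ in high dimensions can be removed locally.

**Theorem 4.5.** *Let $d\ge1$, $\ell=\lfloor d/4\rfloor$ and $m>\nu+\ell+1$. There is a constant $k$ with the following property. For any $n>k$ sites, one can compute in $O(n\log n)$ operations filters $\lambda_{x,0},\dots,\lambda_{x,\ell}$, supported on $x$ and its $k$ nearest neighbours, and weights $w_{x,v}$ such that*

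$$\tilde\theta=\frac1n\sum_{x\in\mathcal D_n}\sum_{v=0}^{\ell}w_{x,v}\,\lambda_{x,v}(G)^2$$

*satisfies $\mathbb E(\tilde\theta/\theta_0-1)^2\le C/n$ and $(\tilde\theta-\theta_0)/\operatorname{sd}(\tilde\theta)\xrightarrow{d}N(0,1)$. The filters and weights involve no unknown parameter.*

## 5. Discussion

For $d\le3$, local filtering recovers the rate and the limiting variance of maximum likelihood on every design. What matters is that few large filters reach into any small ball, and the statistician can always arrange this.

Some questions remain open. For $d\ge4$ we obtain the $\sqrt n$ rate but not the efficient variance. We do not claim that the remainder in Theorem 4.4 is optimal. The lower bounds of Theorem 4.3 are worst-case statements, and do not exclude special bins that perform better. Unknown smoothness and measurement error are not treated, and operation counts refer to exact arithmetic.

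## 6. Proofs

### 6.1. Reduction to two quadratic forms

Put
$$u_j=(n/j)^a,\qquad v_j=\min(B,n/j)^a,\qquad V^2=\sum_{j\le n}u_j^2v_j^2,\qquad \beta=\langle L-L(\alpha_*),L^{\mathcal B}\rangle .$$
Lemmas A.1–A.3 give, for all $d$ and all $m>\nu$,

$$L(\alpha)_{uu}\gtrsim1,\quad \mu_j(L)\lesssim\kappa u_j,\quad \mu_j(L^{\mathcal B})\lesssim\kappa v_j,\quad \beta\lesssim\kappa^2\sum_{j\le n}j^{-2/d}u_jv_j. \tag{6.1}$$

For $a<1/2$, splitting the sum at $j=n/B$ gives

$$V^2\lesssim nB^{4a-1}+n^{4a}\sum_{n/B<j\le n}j^{-4a}\lesssim n\,g(B). \tag{6.2}$$

We need three bounds on $\beta$:

$$\kappa^{-2}\beta\lesssim\begin{cases}V,& d\le3,\\ n^{1/2-c},& d\le3\text{ and (I) or (II)},\\ n^{1-2/d},& d\ge4\text{ and (I)}.\end{cases} \tag{6.3}$$

The first follows from Cauchy–Schwarz, since $\sum j^{-4/d}<\infty$. The others follow by summation, using $u_jv_j\le(n/j)^{2a}$ under (I) and $u_jv_j\lesssim(n/j)^a$ under (II).

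Define
$$Q(\alpha)=\frac{Y^\top L^{\mathcal B}(\alpha)Y}{\theta_0},\qquad D(\alpha)=\|L^{\mathcal B}(\alpha)\|_F^2,\qquad F(\alpha,\alpha')=\|L(\alpha)^{1/2}L^{\mathcal B}(\alpha')L(\alpha)^{1/2}\|_F .$$
By (2.1), $L(\alpha)$ and $L^{\mathcal B}(\alpha)$ decrease in the Loewner order as $\alpha$ grows. For positive semi-definite $A,A'$, both $\langle A,A'\rangle$ and $\|A^{1/2}A'A^{1/2}\|_F$ are symmetric and nondecreasing in each argument. Hence $Q$, $D$ and $F$ are nonincreasing in each argument, and

$$X_-:=\frac{Q(\alpha_*)}{D(0)}\ \le\ \frac{\hat\theta(\alpha)}{\theta_0}\ \le\ \frac{Q(0)}{D(\alpha_*)}=:X_+ . \tag{6.4}$$

The mean $\mathbb EQ(\alpha)=\langle L^{\mathcal B}(\alpha_0),L^{\mathcal B}(\alpha)\rangle$ lies in $[D(\alpha_*),D(0)]$. Also
$$D(0)-D(\alpha_*)=\langle L^{\mathcal B}-L^{\mathcal B}(\alpha_*),\,L^{\mathcal B}+L^{\mathcal B}(\alpha_*)\rangle\le2\beta,$$
and $D(\alpha_*)\gtrsim n$ by (6.1). Therefore

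$$|\mathbb EX_\pm-1|\lesssim\beta/n. \tag{6.5}$$

We can write $Q(\alpha)=\sum_j\mu_jZ_j^2$, where the $Z_j$ are independent standard normal and the $\mu_j\ge0$ are the eigenvalues of $L(\alpha_0)^{1/2}L^{\mathcal B}(\alpha)L(\alpha_0)^{1/2}$. Cauchy–Schwarz and von Neumann's trace inequality give $\operatorname{tr}\{(AA')^2\}\le\operatorname{tr}(A^2A'^2)\le\sum_j\mu_j(A)^2\mu_j(A')^2$. So

$$\Big(\sum_j\mu_j^2\Big)^{1/2}=F(\alpha_0,\alpha)\le F(0,0)\lesssim\kappa^2V,\qquad \max_j\mu_j\lesssim\kappa^2(nB)^a. \tag{6.6}$$

### 6.2. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* By (6.4), $\mathcal E_n\le\max(X_+-1,\,1-X_-)$. By (6.2) and (6.6), $\operatorname{var}X_\pm\lesssim g(B)/n$. By (6.3) and (6.5), the bias of $X_\pm$ is $O(\sqrt{g(B)/n})$ for $d\le3$ and $O(n^{-2/d})$ for $d\ge4$. This proves the moment bound. The tail bound follows by applying Lemma B.1(a) to the upper tail of $X_+$ and the lower tail of $X_-$. Corollary 4.1 follows because $tn^{2a-1}\le\sqrt{t/n}$ for $t\le n^{1-4a}$. ∎

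*Proof of Theorem 4.2.* We have $\sigma_n^2=2nF(0,0)^2/D(0)^2$. Cauchy–Schwarz gives
$$F(0,0)\ge\operatorname{tr}(LL^{\mathcal B})/\sqrt n=D(0)/\sqrt n\gtrsim\sqrt n .$$
Together with (6.2) and (6.6), this shows $2\le\sigma_n^2\le C$.

The Frobenius norm of a positive semi-definite matrix is at most its trace. Changing one argument of $F$ at a time, we obtain
$$0\le F(0,0)-F(\alpha_0,\alpha)\le\langle L-L(\alpha_0),L^{\mathcal B}\rangle+\langle L(\alpha_0),L^{\mathcal B}-L^{\mathcal B}(\alpha)\rangle\le2\beta .$$
Thus $\sqrt n(X_\pm-1)/\sigma_n$ has mean $O(\beta/\sqrt n)$ and standard deviation $1+O(\beta/\sqrt n)$. By (6.6) and Lemma B.1(b), its Kolmogorov distance from $N(0,1)$ is
$$O\big((\beta+(nB)^a)/\sqrt n\big)=O(n^{-c}).$$
By (6.4), the distribution function in the theorem lies between those of these two variables. ∎

### 6.3. Proof of Theorem 4.3

The filters satisfy Assumption 2.1, as in Proposition 2.1(i). Let $L_t$ be the block of $L(\alpha_*)$ belonging to bin $t$, and index that bin by $x\in\{0,\dots,M-1\}^d$. Rescaling (2.1) gives, for complex $w$,

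$$w^*L_tw=c_0\int\Big|\sum_xw_xe^{\mathrm i\omega\cdot x}\Big|^2\,|e^{\mathrm i\omega_1}-1|^{2m}\,(\alpha_*^2h^2+|\omega|^2)^{-s}\,d\omega. \tag{6.7}$$

Suppose first that $a\ge1/4$, so that $ad=2s-2m$. Take the orthonormal vectors $w_x=M^{-d/2}e^{-2\pi\mathrm i\,j\cdot x/M}$ with $1\le j_1\le M/4$ and $0\le j_2,\dots,j_d\le j_1$. On the cube $|\omega-2\pi j/M|_\infty\le1/M$, the three factors in (6.7) are at least constant multiples of $M^d$, $(j_1/M)^{2m}$ and $(j_1/M)^{-2s}$. Hence $w^*L_tw\gtrsim(M/j_1)^{ad}$.

For $b\in\{2,4\}$, Jensen's inequality gives $\operatorname{tr}L_t^b\ge\sum_w(w^*L_tw)^b$ over any orthonormal family. The coordinate vectors give $\operatorname{tr}L_t^b\gtrsim B$, for every value of $a$. Combining the two families,

$$\operatorname{tr}L_t^b\gtrsim B+\sum_{1\le j_1\le M/4}j_1^{d-1}(M/j_1)^{abd}\gtrsim\sum_{j\le B}(B/j)^{ab}\qquad(a\ge1/4). \tag{6.8}$$

In each case we now find $W$ with $V\lesssim W\lesssim F(\alpha_*,\alpha_*)$. Keeping only the diagonal blocks of $L^{\mathcal B}(\alpha_*)^{1/2}L(\alpha_*)L^{\mathcal B}(\alpha_*)^{1/2}$ shows that $F(\alpha_*,\alpha_*)^2\ge\sum_t\operatorname{tr}L_t^4$.

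- In case (a), this bound, (6.2) and (6.8) allow $W=\sqrt{ng(B)}$. When $a<1/4$ we only need $\operatorname{tr}L_t^4\gtrsim B$. Also $D(0)\lesssim n$.
- In case (b), $F(\alpha_*,\alpha_*)^2\gtrsim\operatorname{tr}L(\alpha_*)^2$. By (6.8) with $M=N$ and $b=2$, we may take $W^2=\sum_j(n/j)^{2a}$. Again $D(0)\lesssim n$.
- In case (c), (6.8) allows $W=n^{2a}$, and (6.1) gives $D(0)\lesssim\sum_j(n/j)^{2a}$.

In all cases $W/D(0)\gtrsim\varepsilon_n$, and $\beta\lesssim W$ by (6.3). Since $F(\alpha_0,\alpha_*)\ge F(\alpha_*,\alpha_*)$, Lemma B.1(c) shows that $Q(\alpha_*)-\mathbb EQ(\alpha_*)\ge2\beta+W$ with probability at least $c$. As $\mathbb EQ(\alpha_*)\ge D(0)-2\beta$, on this event $X_--1\ge W/D(0)$. Now apply (6.4).

For the last assertion, $B=1$ gives $\hat\theta(\alpha)=|Y|^2/(nL(\alpha)_{11})$. Restricting the rescaled integral to $1\le|\omega|\le2$ shows that $L_{11}-L(\alpha_*)_{11}\gtrsim h^2$. So $\hat\theta(\alpha_*)\ge(1+ch^2)\hat\theta(0)$, which forces $\mathcal E_n\gtrsim h^2$. ∎

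### 6.4. Proof of Theorem 4.4

Put $\eta=k^{-1/d}\log^4k$. By Lemma A.4, $\kappa\lesssim\log k$ and $0\le n-n'\lesssim\eta n$. We choose $k_0$ so that $n'\ge n/2$. Section 6.1 applies to the $n'$ filters and gives $\beta\lesssim n^{1/2-c}$, after decreasing $c$ to absorb $\kappa^2$.

We first claim that $F(0,0)^2\le n(1+C\eta)$. For singleton bins, $L^{\mathcal B}=I$ and $F(0,0)^2=n'+\|L-I\|_F^2$, so Lemma A.4(b) applies. For arbitrary bins, passing to diagonal blocks does not increase Schatten norms. Hence
$$F(0,0)^2\le\{\operatorname{tr}L^4\cdot\operatorname{tr}(L^{\mathcal B})^4\}^{1/2}\le\operatorname{tr}L^4,$$
and Lemma A.4(c) applies.

Next, $D(\alpha_*)\ge n'-2\beta$ and $D(\alpha_*)\gtrsim n$, so $n/D(\alpha_*)\le1+C(\eta+\beta/n)$. It follows that

$$n\operatorname{var}X_\pm\le\frac{2nF(0,0)^2}{D(\alpha_*)^2}\le2+C(\eta+\beta/n).$$

Write the data as $X=\theta_0^{1/2}K^{1/2}Z$ with $Z$ standard normal in $\mathbb R^n$. Then $\hat\theta_{\rm or}/\theta_0=|Z|^2/n$, and $X_\pm=Z^\top A_\pm Z$ for symmetric matrices with $\operatorname{tr}A_\pm=\mathbb EX_\pm$. Therefore

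$$\begin{aligned}n\,\mathbb E\big(X_\pm-|Z|^2/n\big)^2&=n(\mathbb EX_\pm-1)^2+2n\|A_\pm-I/n\|_F^2\\&=n(\mathbb EX_\pm-1)^2+(n\operatorname{var}X_\pm-2)+4(1-\mathbb EX_\pm).\end{aligned}$$

By (6.5) this is $O(\eta+\beta/n+\beta^2/n)=O(\eta+n^{-c})$. The bound now follows from (6.4). The two limits follow from the law of $\hat\theta_{\rm or}$. ∎

### 6.5. Proof of Theorem 4.5

*Moments of a filter.* For $\|\lambda\|=1$ and $0\le u\le\ell+1$, put
$$M_u(\lambda)=c_0\int|\hat\lambda(\omega)|^2|\omega|^{-2s-2u}\,d\omega .$$
Up to a known constant, this is the squared norm (2.1) with $\alpha=0$ and smoothness $\nu+u$, so it has a closed form. By (A.1), it is also a constant multiple of $\int\tau^{2u}\Phi_\lambda^2\,d\pi$.

If the support of $\lambda$ has diameter at most $r$ and is $\delta$-separated, then

$$\delta^2\lesssim M_{u+1}(\lambda)/M_u(\lambda)\lesssim r^2,\qquad0\le u\le\ell. \tag{6.9}$$

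For the upper bound, the region $\tau\le r$ contributes $O(r^2M_u)$ to $M_{u+1}$. Lemma A.1 with smoothness $\nu+u$ bounds the rest by
$$CM_u\int_r^\infty\tau\,(r/\tau)^{2(\gamma-u)}\,d\tau\lesssim r^2M_u,$$
since $\gamma-u>1$. For the lower bound, note that for $\tau<\delta/2$ the bumps centred at different sites have disjoint supports. So $\int\Phi_\lambda^2\,dz$ is proportional to $\tau^{2\nu+d}$ there. A fixed fraction of $M_u$ therefore comes from $\tau>\delta/4$, and the lower bound follows.

*Choice of filters.* Fix a small $\epsilon>0$. Let $S_\ell$ consist of $x$ and its $k$ nearest neighbours. Given $S_v$, select $q+1$ of its points successively, each as far as possible from those already chosen. Let $\delta_v$ be the last of these distances. The selected points are $\delta_v$-separated, and we let $\lambda_{x,v}$ be a unit filter on them.

The set $S_v$ is covered by $q$ closed balls of radius $\delta_v$, hence by $C\epsilon^{-d}$ sets of diameter at most $\epsilon\delta_v$. Let $S_{v-1}$ be the largest intersection of $S_v$ with one of these sets. If $k$ is a large enough constant, every $S_v$ has at least $q+1$ points.

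*Choice of weights.* Consider the matrix $(M_u(\lambda_{x,v}))_{0\le u,v\le\ell}$. By (6.9), for $v<v'$ the ratio $M_{u+1}/M_u$ in column $v$ is at most $C\epsilon^2$ times the ratio in column $v'$. Take $\epsilon$ so that $C\epsilon^2\le1/(2(\ell+1)!)$.

Sorting a permutation by adjacent transpositions shows that every other term of the determinant is, in absolute value, at most $C\epsilon^2$ times the diagonal term. So the determinant is at least half the diagonal term. The row $u=0$ consists of ones. By Cramer's rule, the system
$$\sum_vw_{x,v}M_u(\lambda_{x,v})=\mathbf 1_{\{u=0\}},\qquad0\le u\le\ell,$$
has a solution with $|w_{x,v}|\le2\,\ell!$. All nearest neighbours can be found in $O(n\log n)$ operations [5], and the remaining work is constant per site.

*Bias and variance.* The patches are those of Proposition 2.1(ii), so Assumption 2.1 holds with $\Lambda=\ell+1$. Taylor's formula gives, for all $\omega\neq0$,
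$$(\alpha_0^2+|\omega|^2)^{-s}=\sum_{u\le\ell}\binom{-s}{u}\alpha_0^{2u}|\omega|^{-2s-2u}+O(|\omega|^{-2s-2\ell-2}).$$
By the choice of weights, (6.9) and (A.4),
$$|\mathbb E\tilde\theta/\theta_0-1|\lesssim\frac1n\sum_xr_x^{2\ell+2}\lesssim\frac1n\sum_{i\le n}i^{-(2\ell+2)/d}=o(n^{-1/2}),$$
because $2\ell+2>d/2$.

Since $\gamma>d/4$, Lemma A.2 gives $\|L\|_F^2\lesssim n$ and $\|L\|\lesssim n^a$ with $a<1/2$. The weights are bounded, so $\tilde\theta/\theta_0=\sum_{j\le n}\mu_jZ_j^2$ with $\sum\mu_j^2\lesssim1/n$ and $\max|\mu_j|\lesssim n^{a-1}$. Also $\sum\mu_j\to1$, so $\sum\mu_j^2\gtrsim1/n$. Lemma B.1(b) completes the proof. ∎

## Appendix A. Covariance matrices of filtered data on arbitrary designs

### A.1. A local decomposition by scale

Fix a smooth radial function $\psi\ge0$, supported in $\mathbb B(0,1)$, with $\psi(0)>0$. For a filter $\lambda$ define

$$\Phi_\lambda(z,\tau)=\tau^\nu\,\lambda\big(\psi((\cdot-z)/\tau)\big),\qquad d\pi=\tau^{-d-1}\,dz\,d\tau\quad\text{on }\mathbb R^d\times(0,\infty).$$

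For any weight $W\ge0$, Plancherel's theorem gives

$$\int W(\tau)\Phi_\lambda^2\,d\pi=(2\pi)^{-d}\int|\hat\lambda(\omega)|^2\Big\{\int_0^\infty W(\tau)\,\tau^{2s-1}|\hat\psi(\tau\omega)|^2\,d\tau\Big\}\,d\omega. \tag{A.1}$$

For $W=1$ the inner integral is a constant multiple of $|\omega|^{-2s}$. We normalize $\psi$ so that $\int\Phi_\lambda\Phi_{\lambda'}\,d\pi=\langle\lambda,\lambda'\rangle_0$.

**Lemma A.1.** *Let $\lambda$ be supported on a set $U$ of diameter at most $r$. Then*
$$|\Phi_\lambda(z,\tau)|\lesssim\|\lambda\|\,\mathbf 1_{\{\operatorname{dist}(z,U)<\tau\}}\min(1,r/\tau)^\gamma .$$
*If $r\le3\sqrt d$, then $\|\lambda\|_\alpha\gtrsim\|\lambda\|$ for $\alpha\le\alpha_*$. The constants do not depend on the number or the positions of the points of $U$.*

*Proof.* The support statement is immediate. For smooth, compactly supported $f$, Fourier inversion, Cauchy–Schwarz and scaling give

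$$\big|\lambda\big(f((\cdot-x)/\tau)\big)\big|\lesssim\|\lambda\|\,\tau^{-\nu}\Big(\int|\hat f(\omega)|^2|\omega|^{2s}\,d\omega\Big)^{1/2}. \tag{A.2}$$

Taking $f=\psi$ shows that $|\Phi_\lambda|\lesssim\|\lambda\|$.

Now let $\tau\ge r$ and $x\in U$. Put $f(y)=\psi((x+ry-z)/\tau)$, and let $P$ be its Taylor polynomial of degree $m-1$ at $0$. Let $\chi$ be a fixed smooth cutoff, equal to one on the closed unit ball and supported in $\mathbb B(0,2)$. Every derivative of $\chi(f-P)$ of order at most $\lceil s\rceil$ is $O((r/\tau)^m)$. Since $\lambda$ annihilates polynomials of degree less than $m$,
$$\Phi_\lambda(z,\tau)=\tau^\nu\lambda\big([\chi(f-P)]((\cdot-x)/r)\big).$$
By (A.2) at scale $r$, this is $O(\|\lambda\|(\tau/r)^\nu(r/\tau)^m)$, as required.

For $\tau\ge r$ the $z$-support of $\Phi_\lambda$ has volume $O(\tau^d)$. So for a large constant $\tau_0$, the region $\tau>\tau_0$ carries at most half of $\|\lambda\|^2$. With $W=\mathbf 1_{\{\tau\le\tau_0\}}$, the inner integral in (A.1) is $O(\min(1,|\omega|^{-2s}))$. Hence $\|\lambda\|^2\lesssim\|\lambda\|_\alpha^2$. ∎

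From now on suppose Assumption 2.1. Put $\gamma_*=d(1-a)/2$, so that $0<\gamma_*\le\gamma$. Let $\Phi_i$ be the vector with entries $\Phi_\lambda$, for $\lambda$ in group $i$. Applying Lemma A.1 to all linear combinations with unit coefficient vector gives

$$|\Phi_i(z,\tau)|\lesssim\mathbf 1_{\{\operatorname{dist}(z,U_i)<\tau\}}\min(1,r_i/\tau)^{\gamma_*},\qquad\int_{\tau>\tau_0}|\Phi_i|^2\,d\pi\lesssim(r_i/\tau_0)^{2\gamma_*}\quad(\tau_0\ge r_i). \tag{A.3}$$

Covering a ball of radius $\tau$ by balls of radius $r\le\tau$, Assumption 2.1(b) gives

$$\#\{i:\ r_i\ge r,\ \operatorname{dist}(z,U_i)<\tau\}\lesssim\kappa(\tau/r)^d,\qquad r_{(i)}^d\lesssim\kappa/i. \tag{A.4}$$

Here $r_{(i)}$ is the $i$th largest size. The second bound is the first with $\tau=3\sqrt d$ and $z=0$.

### A.2. Eigenvalues

**Lemma A.2.** *For all $j$, $\mu_j(L)\lesssim\kappa\max(1,p/j)^a$ and $\mu_j(L^{\mathcal B})\lesssim\kappa v_j$.*

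*Proof.* We have $L=T^*T$, where $T$ maps a coefficient vector $(y_i)$ to $\sum_iy_i\cdot\Phi_i\in L^2(\pi)$. Write $T=\sum_{l\ge0}T_l$. Here $T_0$ keeps the part of each $\Phi_i$ with $\tau\le r_i$, and $T_l$ keeps the part with $2^{l-1}r_i<\tau\le2^lr_i$.

By (A.4), at each $(z,\tau)$ at most $C\kappa2^{ld}$ groups contribute to $T_l$. Apply Cauchy–Schwarz to these terms and integrate. Using Assumption 2.1(a) for $l=0$ and (A.3) for $l\ge1$, we get
$$\|T_l\|^2\lesssim\kappa2^{ld}2^{-2\gamma_*l}=\kappa2^{lda}.$$
For $l\ge1$, (A.3) also gives $\|T_l\|_F^2\lesssim p\,2^{-ld(1-a)}$.

Let $l_0\ge0$ be the smallest integer with $2^{l_0d}\ge p/j$. The $j$th singular value of $T$ is at most
$$\sum_{l\le l_0}\|T_l\|+j^{-1/2}\sum_{l>l_0}\|T_l\|_F\lesssim\sqrt\kappa\,2^{l_0da/2}.$$
This proves the first bound.

The filters in a bin $B_t$ also satisfy Assumption 2.1, with at most $|B_t|$ groups. So the $j$th eigenvalue of their block is at most $C\kappa(|B_t|/j)^a$. Consequently $\|L^{\mathcal B}\|\le C\kappa B^a$. Moreover, at most $\sum_t|B_t|(C\kappa/x)^{1/a}=n(C\kappa/x)^{1/a}$ eigenvalues of $L^{\mathcal B}$ are at least $x$. These two facts give the second bound. ∎

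### A.3. Sensitivity to the range parameter

**Lemma A.3.** $\langle L-L(\alpha_*),L^{\mathcal B}\rangle\lesssim\kappa^2\sum_{j\le n}j^{-2/d}u_jv_j$.

*Proof.* We have
$$|\omega|^{-2s}-(\alpha_*^2+|\omega|^2)^{-s}\lesssim|\omega|^{-2s}\min(1,|\omega|^{-2}).$$
The right side is at most a constant times the inner integral in (A.1) with $W=\min(1,\tau^2)$. Let $J$ run over the powers of two in $[1,n]$. Then
$$\min(1,\tau^2)\lesssim n^{-2/d}+\sum_JJ^{-2/d}\mathbf 1_{\{\tau>J^{-1/d}\}}.$$
Let $H_J\preceq L$ be the Gram matrix of the functions $\Phi_\lambda\mathbf 1_{\{\tau>J^{-1/d}\}}$. It follows that

$$L-L(\alpha_*)\preceq C\Big(n^{-2/d}L+\sum_JJ^{-2/d}H_J\Big). \tag{A.5}$$

We bound $\operatorname{tr}H_J=\sum_i\int_{\tau>J^{-1/d}}|\Phi_i|^2\,d\pi$. On the regions $\tau\le r_i$, at most $\kappa$ bounded terms are nonzero at any point, and $z$ stays in a bounded set. These regions contribute $O(\kappa J)$. By (A.3) and (A.4), the regions $\tau>r_i$ contribute at most
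$$C\sum_i\min(1,r_i^dJ)^{1-a}\lesssim\sum_{i\le n}(\kappa J/i)^{1-a}\lesssim\kappa Ju_J .$$
Hence $\operatorname{tr}H_J\lesssim\kappa Ju_J$.

By von Neumann's inequality, Lemma A.2 and the monotonicity of $u_jv_j$,
$$\langle H_J,L^{\mathcal B}\rangle\lesssim\kappa^2\sum_{j\le J}u_jv_j+\kappa v_J\operatorname{tr}H_J\lesssim\kappa^2\sum_{j\le J}u_jv_j .$$
Likewise $\langle L,L^{\mathcal B}\rangle\lesssim\kappa^2\sum_{j\le n}u_jv_j$. Insert these bounds into (A.5) and exchange the sums. ∎

### A.4. Near orthogonality of the carved filters

**Lemma A.4.** *Let $q<k\le\sqrt n$. The carved preconditioner has the following properties.*

*(a) Each patch has between $k$ and $7^dk$ sites, $p\le n/k$, and $0\le n-n'\lesssim nk^{-1/d}$. Assumption 2.1 holds with $\Lambda=1$ and $\kappa\lesssim\log k$.*

*(b) If $\gamma>d/4$, then $\|L-I\|_F^2\lesssim nk^{-1/d}\log^2k$.*

*(c) If $\gamma>3d/8$, then $\operatorname{tr}L^4\le n'+Cnk^{-1/d}\log^4k$.*

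*Proof.* (a) During scale $h$, every dyadic cube of side $h/2$ has fewer than $k$ active sites. The cube $Q_R$ meets at most $7^d$ such cubes. So a patch has between $k$ and $7^dk$ sites, and its shell has at most $7^dk/R$. The patches are disjoint, so $p\le n/k$. Fewer than $k$ sites remain active at the end, and a patch $U$ carries between $|U|-q$ and $|U|$ filters. Hence
$$0\le n-n'\le p\,7^dk/R+k+pq\lesssim nk^{-1/d}.$$

Now fix $(z,\tau)$ and count the patches with $r_i\ge\tau$ that meet $\mathbb B(z,\tau)$. At a given scale $h$, the generating cube of such a patch lies within $O(h)$ of $z$, and each cube generates at most one patch. So there are $O(1)$ such patches per scale. There are $O(\log k)$ scales with $\tau/(3\sqrt d)\le h\le2R\tau$.

Consider the first such patch with $h>2R\tau$. Its cube $Q_{j-1}$ meets $\mathbb B(z,\tau)$, so $Q_j$ contains the whole ball. No later patch can then meet the ball. Thus $\kappa\lesssim\log k$.

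(b) Number the patches in order of creation, so that $r_i$ is nondecreasing. Let $L_{ij}=\int\Phi_i\Phi_j^\top d\pi$ and $\Delta_{ij}=\operatorname{dist}(U_i,U_j)$. Then $L_{ii}=I$, $\|L_{ij}\|\le1$, and
$$\|L_{ij}\|_1\le\int|\Phi_i||\Phi_j|\,d\pi .$$
The integrand vanishes unless $\tau>\Delta_{ij}/2$. Fix $i$ and consider $j>i$.

*Near patches: $\Delta_{ij}<r_i$.* By (A.4) there are $O(\kappa)$ of these. By (A.3), the region $\tau\ge r_i$ contributes $O(1)$ to the integral. The patch $U_i$ lies in a cube of side at most $r_i$, while $U_j$ lies at distance at least $cr_i/R$ from that cube. So for $\tau<r_i$ the integrand vanishes unless $\tau\ge cr_i/(2R)$ and $z$ is within $\tau$ of the boundary of the cube. That set of $z$ has volume $O(r_i^{d-1}\tau)$. Therefore
$$\|L_{ij}\|_F^2\le\|L_{ij}\|\,\|L_{ij}\|_1\lesssim1+\int_{cr_i/(2R)}^{r_i}r_i^{d-1}\tau^{-d}\,d\tau\lesssim R^{d-1}+\log R .$$

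*Far patches: $2^lr_i\le\Delta_{ij}<2^{l+1}r_i$ with $l\ge0$.* Integrating (A.3) over $\tau>\Delta_{ij}/2$ gives
$$\|L_{ij}\|_F\lesssim2^{-l\gamma_*}\min\big(1,\,r_j/(2^lr_i)\big)^{\gamma_*}.$$
All these patches meet one ball of radius $2^{l+2}r_i$, and all have $r_j\ge r_i$. By (A.4), for $0\le u\le l$ at most $C\kappa2^{ud}$ of them have $r_j\ge2^{l-u}r_i$. Their squared norms therefore sum to at most
$$C\,2^{-2l\gamma_*}\sum_{u\le l}\kappa2^{ud}2^{-2u\gamma_*}\lesssim\kappa2^{ld(2a-1)}.$$
This is summable in $l$ because $a<1/2$.

Summing over $i$,
$$\|L-I\|_F^2\lesssim\kappa p\,(R^{d-1}+\log R)\lesssim nk^{-1/d}\log^2k .$$

(c) Use the identity $x^4=1+4(x-1)+(x-1)^2(x^2+2x+3)$ and the fact that $\operatorname{tr}(L-I)=0$. By Lemma A.2, $\mu_j(L)\lesssim\kappa$ for $j>p$. Since $a<1/4$, it also gives $\sum_{j\le p}(1+\mu_j(L)^4)\lesssim\kappa^4p$. Hence
$$\operatorname{tr}L^4\le n'+C\kappa^2\|L-I\|_F^2+C\kappa^4p,$$
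and (c) follows from (a) and (b). ∎

## Appendix B. Auxiliary results

### B.1. Proof of Proposition 2.1

(i) Take $r_x=\operatorname{diam}U_x\lesssim1/N$. Only $\tau\lesssim1/N$ matters in Assumption 2.1(b). Every site counted there lies within $O(1/N)$ of $z$, and separation bounds the number of such sites. Separation also bounds $|U_x|$.

Since $|\hat\lambda(\omega)|\lesssim N^\nu\min(1,|\omega|/N)^m$, we have $\|\lambda\|\lesssim1$. Conversely, apply (A.2) with $f=\psi$ and $\tau=c/N$, centred at the site with the largest coefficient. That coefficient is at least $N^\nu|U_x|^{-1/2}$ in absolute value, so $\|\lambda\|\gtrsim1$.

(ii) Let $\varrho_x$ be the distance from $x$ to its $k$th nearest neighbour, and put $r_x=2\varrho_x$. The ball $\mathbb B(x,\varrho_x)$ contains at most $k$ sites. A site counted in Assumption 2.1(b) satisfies $\varrho_x\ge\tau/2$ and $|x-z|<\varrho_x+\tau$.

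Cover the closed ball of radius $4\tau$ about $z$ by $O(1)$ sets of diameter less than $\tau/2$. Each contains at most $k$ counted sites.

Cover the rest of space by $O(1)$ cones with apex $z$, in each of which any two directions make an angle with cosine at least $3/4$. Among the counted sites in one cone that are farther than $4\tau$ from $z$, let $x$ be the farthest. For any other such site $y$,
$$|x-y|^2\le|x-z|^2-\tfrac12|x-z||y-z|\le(|x-z|-\tau)^2<\varrho_x^2 .$$
So each cone contains at most $k$ of these sites. ∎

### B.2. Probabilistic inequalities

**Lemma B.1.** *Let $S=\sum_j\mu_j(Z_j^2-1)$ be a finite sum with independent standard normal $Z_j$. Put $\sigma^2=\sum_j\mu_j^2>0$ and $\bar\mu=\max_j|\mu_j|$.*

*(a) If all $\mu_j\ge0$, then for $t>0$, $\mathbb P(S\ge2\sigma\sqrt t+2\bar\mu t)\le e^{-t}$ and $\mathbb P(S\le-2\sigma\sqrt t)\le e^{-t}$.*

*(b) The Kolmogorov distance between the law of $S/(\sqrt2\sigma)$ and $N(0,1)$ is at most $C\bar\mu/\sigma$.*

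*(c) If all $\mu_j\ge0$, then for each $x>0$, $\mathbb P(S\ge x\sigma)\ge c(x)$, where $c(x)>0$ depends only on $x$.*

*Proof.* Part (a) is Lemma 1 of [13]. Part (b) is the Berry–Esseen theorem, since $\sum|\mu_j|^3\le\bar\mu\sigma^2$.

For (c), take $\sigma=1$. If $\bar\mu$ is at most a sufficiently small $\epsilon(x)>0$, the claim follows from (b). Otherwise, suppose that $\mu_1>\epsilon(x)$. By Chebyshev's inequality, the remaining terms sum to at least $-2$ with probability at least $1/2$. This event is independent of $\{Z_1^2\ge1+(x+2)/\epsilon(x)\}$, and on their intersection $S\ge x$. ∎

## References

1. E. Anderes. On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.* 38 (2010).
2. M. Anitescu, J. Chen and M. L. Stein. An inversion-free estimating equations approach for Gaussian process models. *J. Comput. Graph. Statist.* 26 (2017).
3. B. Awerbuch. Complexity of network synchronization. *J. ACM* 32 (1985).
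4. J.-M. Azaïs, F. Bachoc, A. Lagnoux and T. M. N. Nguyen. Semi-parametric estimation of the variogram of a Gaussian process with stationary increments. arXiv:1806.03135.
5. P. B. Callahan and S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. *J. ACM* 42 (1995).
6. P. Caragea and R. L. Smith. Approximate likelihoods for spatial processes. Preprint (2006).
7. S. Castruccio. A general framework for identifiability and estimation of microergodic parameters: the Matérn model and beyond. arXiv:2612.10006.
8. M. Frazier and B. Jawerth. A discrete transform and decompositions of distribution spaces. *J. Funct. Anal.* 93 (1990).
9. X. Guyon and J. León. Convergence en loi des H-variations d'un processus gaussien stationnaire sur $\mathbb R$. *Ann. Inst. H. Poincaré Probab. Statist.* 25 (1989).
10. M. Kang, F. Schäfer, J. Guinness and M. Katzfuss. Asymptotic properties of Vecchia approximation for Gaussian processes. arXiv:2401.15813.
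11. C. G. Kaufman and B. A. Shaby. The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* 100 (2013).
12. H. Keshavarz, X. Nguyen and C. Scott. Local inversion-free estimation of spatial Gaussian processes. arXiv preprint (2018).
13. B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28 (2000).
14. W.-L. Loh, S. Sun and J. Wen. On fixed-domain asymptotics, parameter estimation and isotropic Gaussian random fields with Matérn covariance functions. *Ann. Statist.* 49 (2021).
15. A. B. Simas and J. Wallin. Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.
16. M. L. Stein. *Interpolation of Spatial Data: Some Theory for Kriging.* Springer (1999).
17. C. J. Stone. Consistent nonparametric regression. *Ann. Statist.* 5 (1977).
18. D. Wang and W.-L. Loh. On fixed-domain asymptotics and covariance tapering in Gaussian random field models. *Electron. J. Statist.* 5 (2011).
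19. H. Zhang. Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* 99 (2004).
20. L. Zhang, W. Tang and S. Banerjee. Fixed-domain asymptotics under Vecchia's approximation of spatial process likelihoods. *Statist. Sinica* 34 (2024).
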